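\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Natural boundaries on hierarchical lattices]
{Natural boundaries and oscillating critical isotherms for the Ising model
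on hierarchical lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the Ising ferromagnet in a magnetic field on the Migdal--Kadanoff
hierarchical lattices, which include the diamond lattice and have an effective
dimension $d>1$. We find the exact regularity of the limiting distribution of
the Lee--Yang zeros. It has a density of Gevrey order $d/(d-1)$ on the whole
circle below the critical temperature, and on a dense open set at the other
temperatures. At no temperature, and on no arc, does it have a density of smaller
order. In particular, the Lee--Yang circle is a natural boundary of the pressure
at every temperature. Applying the same argument to the scaling limit, we show
that the critical magnetization, although of order $h^{1/\delta}$, obeys no
asymptotic power law: its amplitude is a non-constant periodic function of $\log h$.
\end{abstract}

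\maketitle

\section{Introduction}
\label{sec-intro}

Since the work of Lee and Yang \cite{LY}, phase transitions have been studied
through the complex zeros of partition functions. For an Ising ferromagnet the
zeros in the magnetic field $h$ are purely imaginary, that is, they lie on the
unit circle of the variable $e^{-h}$. The pressure is therefore holomorphic for
$\Re h>0$, and it is determined by the limiting distribution of the zeros.

The theorem of Lee and Yang does not say whether the pressure can be continued
through the circle. This matters for the theory of metastability. In the droplet
picture \cite{Lan} one reaches the metastable phase by going around the point
$h=0$ in the complex plane, and so by crossing the line of zeros. On $\Z^d$, at low
temperature, the zeros have a $C^2$ density \cite{BBCKK}, while Isakov \cite{Isa}
showed that there is no continuation through $h=0$ itself: the $k^{\rm th}$
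derivative grows there like $(k!)^{d/(d-1)}$, up to exponential factors.

Here we answer the question, at every point of the circle and every temperature,
for the lattices on which the Migdal--Kadanoff renormalization is exact \cite{BO}.
One starts from a single edge and repeatedly replaces each edge with $b$ parallel
paths of length $s$. The case $b=s=2$ is the \emph{diamond lattice}, the
hierarchical counterpart of $\Z^2$. On the diamond lattice the zeros are dense in
the circle \cite{BZ}, and Bleher, Lyubich and Roeder \cite{BLR} proved that their
density is $C^\infty$ below the critical temperature, and $C^\infty$ on a dense
open set at and above it. The closest result on analyticity is due to Kaschner and
Roeder \cite{KR}. They proved that a certain stable manifold of the renormalization
map is nowhere real-analytic, and deduced that, for each angle, analyticity of the
density fails for a dense set of temperatures. This leaves the question open at any
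prescribed temperature.

A second question concerns the critical point. Hierarchical lattices have only a
discrete scale invariance, so their critical amplitudes may be periodic functions of
the logarithm of the small parameter \cite{DIL, DG, Luck}. Scale invariance allows
such oscillations but does not force them \cite{KT}, and they are usually tiny. In
zero field the renormalization map has one variable, and the problem can be studied
through its Julia set; see \cite{DIL, BL}, and \cite{CG} for pinning models. On the
critical isotherm the map has two variables. The critical exponent of the diamond
lattice is known in this setting \cite{BLR}, but we know of no earlier proof that the
amplitude oscillates.

Our main results, valid for all $b,s\ge2$, are the following.
\begin{enumerate}
\item The density of the zeros has Gevrey order exactly $d/(d-1)$, where $d$ is the
effective dimension. It has this regularity on a dense open set, which is the whole
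circle below the critical temperature, and it has no better regularity on any arc.
Hence the circle is always a natural boundary.

\item At the critical temperature the magnetization equals
$h^{1/\delta}(A(\log h)+o(1))$ as $h\downarrow0$, with $A$ periodic and
\emph{not constant}. We also find the exponential rate of decay of the Fourier
coefficients of $A$.
\end{enumerate}

Both come from one statement about a single holomorphic curve of initial conditions
for the renormalization map. Working on a single curve is what allows us to fix the
temperature, and also to treat the scaling limit. The proof is a blow-up argument.
From the rescaling lemma of Zalcman \cite{Zal} we borrow the idea of zooming in where
a weighted modulus is maximal, and our weight is a Gaussian wave packet, as in the
Fourier--Bros--Iagolnitzer transform. No numerical computation is involved. We make no
claim about $\Z^d$.

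\medskip

In Section \ref{sec-setup} we define the model and state Theorems \ref{th:reg},
\ref{th:nb} and \ref{th:iso}. Section \ref{sec-reg} develops the basic tools and proves
the regularity result, Theorem \ref{th:reg}. Section \ref{sec-nonreg} contains the
blow-up argument and the proofs of the other two theorems.

\section{Setup and main results}
\label{sec-setup}

Fix integers $b,s\ge2$ and put
\begin{equation}
E:=bs,\qquad d:=\frac{\log E}{\log s},\qquad
\kappa:=\frac{\log E}{\log b}=\frac d{d-1}>1 .
\end{equation}
Let $\Gamma_0$ be a single edge, whose endpoints are called \emph{poles}. The graph
$\Gamma_{n+1}$ consists of two poles joined by $b$ parallel chains, each made of $s$
copies of $\Gamma_n$ glued pole to pole. Thus $\Gamma_n$ has $E^n$ edges.

Let $t\in(0,1)$ and $h\in\C$. Given spins $\pm1$ on the vertices of $\Gamma_n$, assign to
an edge the weight $e^h$, $t$ or $e^{-h}$ according as its spins are both $+$, different,
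or both $-$. The partition function $Z_n(h)$ is the sum, over all configurations, of the
product of the edge weights. Here $t=e^{-2\beta J}$ plays the role of the temperature. As
in \cite{BLR}, the field at a vertex is proportional to its degree.

The function $Z_n$ is $e^{E^nh}$ times a polynomial of degree $2E^n$ in $e^{-h}$, and its
zeros have the form $h=-i\phi$ with $\phi\in\R/2\pi\Z$. Let $\mu_{n,t}$ be the empirical
distribution of these $2E^n$ angles. The \emph{pressure}, the \emph{magnetization} and the
\emph{Lee--Yang measure} are
\begin{equation}\label{def:p}
p(h):=\lim_{n\to\infty}E^{-n}\log Z_n(h),\qquad m(h):=p'(h),\qquad
\mu_t:=\lim_{n\to\infty}\mu_{n,t},
\end{equation}
where $\Re h>0$ and the logarithm is real for $h>0$. The existence of the limits is
recalled in Lemma \ref{lem:ising}.

In zero field the temperature is renormalized by
\begin{equation}
f(t):=\tanh^b(s\artanh t).
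\end{equation}
With $a=\artanh t$, one has
\begin{equation}\label{eq:logder}
\frac{d\log f}{d\log t}=E\,\frac{\sinh 2a}{\sinh 2sa},
\end{equation}
which decreases strictly from $b$ to $0$ as $t$ goes from $0$ to $1$. So $\log(f(t)/t)$ is
strictly concave in $\log t$, tends to $-\infty$ as $t\to0$, and decreases to $0$ as $t\to1$.
Hence $f$ has a unique fixed point $t_c\in(0,1)$, the \emph{critical temperature}, and
$f(t)<t$ for $t<t_c$.

For $\sigma\ge1$, a smooth function $g$ on an open interval is of \emph{Gevrey class}
$\cG^\sigma$ if on every compact subinterval $|g^{(k)}|\le C^{k+1}(k!)^\sigma$ for all $k$
and some $C$. These classes increase with $\sigma$ and are stable under differentiation and
integration. The class $\cG^1$ consists of the real-analytic functions.

\begin{theorem}[Regularity]\label{th:reg}
For every $t\in(0,1)$ there is a dense open set $\cO_t\subset\R/2\pi\Z$ on which $\mu_t$
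has a density of class $\cG^\kappa$. If $t<t_c$, then $\cO_t$ is the whole circle.
\end{theorem}

The order $\kappa$ cannot be lowered anywhere.

\begin{theorem}[Natural boundary]\label{th:nb}
Let $t\in(0,1)$ and $1\le\sigma<\kappa$. There is no open arc on which $\mu_t$ has a density
of class $\cG^\sigma$. Moreover, neither $p$ nor $m$ can be continued holomorphically to a
neighborhood of any point of the imaginary axis.
\end{theorem}

\begin{remark}
The order $\kappa=d/(d-1)$ is the exponent found by Isakov at $h=0$ on $\Z^d$. Since the
zero function is analytic, Theorem \ref{th:nb} also shows that $\mu_t$ has full support.
\end{remark}

For the critical isotherm, define $\lambda$ and $\delta$ by
\begin{equation}\label{def:lambda}
\lambda:=b\,t_c^{1/b-1},\qquad 1+\frac1\delta:=\frac{\log E}{\log\lambda}.
\end{equation}
We will see in Lemma \ref{lem:eigen} that $\lambda<E<\lambda^2$, so that $1<\delta<\infty$.

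\begin{theorem}[Critical isotherm]\label{th:iso}
Let $t=t_c$. There is a positive real-analytic function
$A(u)=\sum_{k\in\Z}A_ke^{2\pi iku/\log\lambda}$ such that
\begin{equation}\label{eq:iso}
m(h)=h^{1/\delta}\big(A(\log h)+o(1)\big),\qquad h\downarrow0,
\end{equation}
and
\begin{equation}\label{eq:harm}
\limsup_{|k|\to\infty}|A_k|^{1/|k|}=\exp\Big(-\frac{\pi^2}{\log\lambda}\Big).
\end{equation}
In particular, $A$ is not constant and $m$ is not regularly varying at $0$.
\end{theorem}

\begin{remark}
The form \eqref{eq:iso} is the usual prediction of the renormalization group. The new point is
\eqref{eq:harm}. It is an instance of the principle of Derrida, Itzykson and Luck \cite{DIL}
that the harmonics of an amplitude reflect the angle at which the zeros approach the critical
point. On the diamond lattice $t_c\approx0.2956$, $\lambda\approx3.679$,
$1/\delta\approx0.064$, and the right side of \eqref{eq:harm} is about $5\cdot10^{-4}$.
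\end{remark}

\section{Proof of Theorem \ref{th:reg}}
\label{sec-reg}

We use the variable $\phi=ih$. The half-plane $\Re h>0$ becomes the upper half-plane $\HH$, the
positive fields form the open ray $i\R_+$, and the zeros lie on $\R$. We write $\Log$ for the
principal logarithm, and $C$ for constants independent of $n$ that may change from line to line.

\subsection{Admissible families}
For a symmetric matrix $T=\left(\begin{smallmatrix}U&V\\V&W\end{smallmatrix}\right)$, let
$\cR(T)$ be obtained from $T^s$ by raising each entry to the power $b$. The map $\cR$ is
polynomial and homogeneous of degree $E$. If
\begin{equation}\label{def:ising}
T(\phi)=\begin{pmatrix}e^{-i\phi}&t\\t&e^{i\phi}\end{pmatrix},
\end{equation}
the entries of $\cR^n(T)$ are the partition functions of $\Gamma_n$ with prescribed spins at the
poles. Indeed, gluing in series multiplies matrices, and gluing in parallel multiplies entries.

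With $x=V/U$ and $y=W/U$, we can write
\begin{equation}
T^s=U^s\begin{pmatrix}Q(x,y)&xN(x,y)\\xN(x,y)&\widetilde Q(x,y)\end{pmatrix}.
\end{equation}
Each of $Q,N,\widetilde Q$ is a sum of $C_0:=2^{s-1}$ monomials, one for each choice of the
interior spins of a chain. Both $Q$ and $N$ contain the monomial $1$. For $|x|,|y|\le1$,
\begin{equation}\label{eq:Qbounds}
|Q|,|N|\le C_0,\qquad |Q-1|\le C_0|x|^2,\qquad |\widetilde Q-y^s|\le C_0|x|^2 .
\end{equation}
Counting the configurations with a single block of minus spins gives
\begin{equation}\label{eq:P}
Q=1+x^2P(y)+O(|x|^4),\qquad P(y):=\sum_{j=0}^{s-2}(s-1-j)\,y^j .
\end{equation}
We will also use the Cayley--Hamilton identity
\begin{equation}\label{eq:CH}
T^s=\alpha T-\alpha'I,
\end{equation}
where $\alpha$ and $\alpha'$ are polynomials in $\tr T$ and $\det T$. If the eigenvalues of $T$
are nonnegative and not both zero, then $\alpha>0$ and $\alpha'\ge0$.

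\begin{definition}
Let $\phi\mapsto T(\phi)$ be an entire function with values in the symmetric matrices, and let
$U_n,V_n,W_n$ be the entries of $T_n:=\cR^n(T)$. We call $T$ \emph{admissible} if:
\begin{itemize}
\item[(A1)] on $\R$, $W=\overline U$, $V$ is real and $|V|<|U|$;
\item[(A2)] on $i\R_+$, all entries are positive, $V^2\le UW$ and $W<U$;
\item[(A3)] on $\HH$, for all $n\ge0$, $U_n\ne0$ and $|V_n|,|W_n|\le|U_n|$.
\end{itemize}
\end{definition}

The conditions in (A1) and in (A2) are preserved by $\cR$. For (A1), complex conjugation of $T$
amounts to exchanging the two indices, so the same holds for $T^s$; moreover $\det T^s>0$. For
(A2), we have $\det T^s\ge0$, and by \eqref{eq:CH}
\begin{equation}\label{eq:ydecr}
\frac{(T^s)_{22}}{(T^s)_{11}}=\frac{\alpha W-\alpha'}{\alpha U-\alpha'}\le\frac WU .
\end{equation}
In both cases the conditions survive taking $b^{\rm th}$ powers of the entries.

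So, for an admissible family, $x_n:=V_n/U_n$ and $y_n:=W_n/U_n$ are meromorphic in $\C$,
holomorphic near $\overline\HH$, and bounded by $1$ on $\overline\HH$. Writing $Q_n=Q(x_n,y_n)$,
and similarly for $N$ and $\widetilde Q$, we have
\begin{equation}\label{eq:rec}
U_{n+1}=U_n^E\,Q_n^b,\qquad x_{n+1}=(x_nN_n/Q_n)^b,\qquad y_{n+1}=(\widetilde Q_n/Q_n)^b .
\end{equation}
On $\R$,
\begin{equation}\label{eq:real}
y_n=e^{i\theta_n},\qquad x_n=y_n\overline{x_n},
\end{equation}
where $\theta_n$ is real-analytic. It is nondecreasing by the Cauchy--Riemann equations, because
$|y_n|\le1$ in $\HH$.

\begin{lemma}\label{lem:basic}
Let $T$ be admissible.
\begin{itemize}
\item[(a)] $y_n\to0$ locally uniformly in $\HH$.
\item[(b)] For every compact interval $J\subset\R$ of positive length there is $C_J$ such that
$\max_J|x_n|\ge\exp(-C_Jb^n)$ for all $n$.
\item[(c)] The functions $E^{-n}\log U_n$, taken real on $i\R_+$, converge locally uniformly in
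$\HH$ to a holomorphic function $G$.
\end{itemize}
\end{lemma}

\begin{proof}
On $i\R_+$ we have $y_0<1$ and, by \eqref{eq:ydecr}, $y_{n+1}\le y_n^b$. Vitali's theorem gives (a).

On $i\R_+$ we also have $N_n\ge1$ and $Q_n\le C_0$, so $x_{n+1}\ge(x_n/C_0)^b$ and
$x_n(i)\ge e^{-Cb^n}$. Since $\log|x_n|$ is subharmonic and nonpositive,
$\log x_n(i)\le\omega\log\max_J|x_n|$, where $\omega>0$ is the harmonic measure of $J$ seen from
$i$. This proves (b).

By \eqref{eq:Qbounds} and \eqref{eq:rec}, the harmonic functions
$E^{-n}\big(\log|U_n|+\frac{b\log C_0}{E-1}\big)$ decrease with $n$. They are bounded below at $i$,
where $Q_n\ge1$. By Harnack's theorem they converge locally uniformly. The imaginary parts of
$E^{-n}\log U_n$ vanish at $i$, and (c) follows.
\end{proof}

\begin{lemma}\label{lem:ising}
The family \eqref{def:ising} is admissible. The limits in \eqref{def:p} exist, $p(h)=G(ih)$, and
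\begin{equation}\label{eq:poisson}
\Re m(\eps-i\phi)\,\frac{d\phi}{2\pi}\longrightarrow\mu_t\quad\text{weakly, as }\eps\downarrow0.
\end{equation}
\end{lemma}

\begin{proof}
Conditions (A1) and (A2) are clear. The Lee--Yang theorem \cite{LY} says that, on any finite graph,
the sum over configurations of
\[
t^{\#\{\text{edges with different spins}\}}\prod_{v\text{ with spin }-}z_v
\]
does not vanish if $|z_v|<1$ for all $v$. For $\Re h>0$ take $z_v=e^{-h\deg v}$, multiplied at the two
poles by a number $z$ with $|z|\le1$. This gives $U_n+2V_nz+W_nz^2\ne0$. Hence $U_n\neq0$ and
$1+2x_nz+y_nz^2=(1-z_1z)(1-z_2z)$ with $|z_1|,|z_2|<1$, which implies (A3).

For $h\ge0$ the ratio $Z_n/U_n$ lies in $[1,4]$, so $E^{-n}\log Z_n(h)\to G(ih)$ for $h>0$. Moreover,
\[
E^{-n}\log Z_n(h)=h+2\int\Log(1-e^{-h-i\phi})\,d\mu_{n,t}(\phi),\qquad \Re h>0 .
\]
These functions are locally bounded, so by Vitali's theorem they converge in the half-plane. Their
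Taylor coefficients in $e^{-h}$ then converge, and hence so do the Fourier coefficients of $\mu_{n,t}$.
Passing to the limit and differentiating,
\[
m(h)=\int\frac{1+e^{-h-i\phi}}{1-e^{-h-i\phi}}\,d\mu_t(\phi).
\]
The real part is a Poisson integral, which yields \eqref{eq:poisson}.
\end{proof}

\subsection{The phase function}\label{subs-phase}
Let $T$ be admissible, and let
\[
\cO:=\{\phi\in\R:\ x_n(\phi)\to0\}
\]
be the set of points that the renormalization drives to zero temperature. Put $K:=(2C_0)^2$ and
$\eps_*:=1/(eK)$. If $|x_n|\le\eps_*$ at a point of $\overline\HH$, then \eqref{eq:Qbounds} and
\eqref{eq:rec} give, at that point,
\begin{equation}\label{eq:contract}
|Q_n-1|\le\tfrac12,\qquad K|x_{n+1}|\le(K|x_n|)^b\le K|x_n| .
\end{equation}
By continuity, each $\phi_0\in\cO$ is therefore the center of a closed half-disc
$D\subset\overline\HH$ for which there are $n_0$ and $c>0$ with
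\begin{equation}\label{eq:small}
|x_n|\le\min(\eps_*,e^{-cb^n})\quad\text{on }D,\qquad n\ge n_0 .
\end{equation}
In particular, $\cO$ is open.

\begin{lemma}\label{lem:zeros}
Let $J\subset\R$ be a compact interval of positive length.
\begin{itemize}
\item[(a)] The increment of $\theta_n$ over $J$ tends to infinity.
\item[(b)] If this increment is at least $4\pi$, then $x_{n+1}$ has a zero in $J$.
\end{itemize}
Consequently, $\cO$ is dense in $\R$.
\end{lemma}

\begin{proof}
The function $y_n$ is the Poisson integral of its boundary values, and the Poisson kernels span a dense
subspace of $L^1(\R)$. So Lemma \ref{lem:basic}(a) implies that $y_n\to0$ weak-$*$ in $L^\infty(\R)$. If
(a) failed, Helly's theorem would give a subsequence of $y_n=e^{i\theta_n}$ converging pointwise on $J$
to a unimodular function, a contradiction.

On $\R$ we have $U_n=\pm|U_n|e^{-i\theta_n/2}$, with a fixed sign. The continuous function
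\[
\frac{\tr T_n}{2\sqrt{\det T_n}}=\pm\frac{\cos(\theta_n/2)}{\sqrt{1-|x_n|^2}}
\]
thus takes on $J$ all values in $[-1,1]$, under the assumption of (b). Where it equals $\cos(\pi/s)$,
the eigenvalues of $T_n$ are $\sqrt{\det T_n}\,e^{\pm i\pi/s}$. There $T_n^s$ is a scalar matrix, so
$x_{n+1}=0$. Finally, real zeros of $x_{n+1}$ belong to $\cO$.
\end{proof}

On a half-disc $D$ as in \eqref{eq:small}, choose branches $L_n$ of $\log U_n$, for $n\ge n_0$, such that
$L_{n+1}=EL_n+b\Log Q_n$. Then $E^{-n}L_n$ converges uniformly on $D$ to a function $F$. In the interior
of $D$ we have $\Re F=\Re G$, so $F-G$ is constant. On the diameter of $D$ we take $\theta_n=-2\Im L_n$,
and we define the \emph{phase function}
\begin{equation}\label{def:zeta}
\zeta:=-2\Im F=\lim_{n\to\infty}E^{-n}\theta_n .
\end{equation}
Locally on $\cO$, and up to an additive constant, $\zeta$ is the boundary value of $-2\Im G$. For the
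family \eqref{def:ising} we have $G'(\phi)=-i\,m(-i\phi)$, so \eqref{eq:poisson} gives
\begin{equation}\label{eq:mu}
\mu_t=\frac{d\zeta}{4\pi}\quad\text{on }\cO .
\end{equation}

\begin{lemma}\label{lem:expansion}
Let $S(\theta):=\sum_{j=1}^{s-1}(s-j)\sin j\theta$. On the diameter of $D$, for $n\ge n_0$,
\begin{equation}\label{eq:theta}
\theta_n-E^n\zeta=O(|x_n|^2)
\end{equation}
and
\begin{equation}\label{eq:expansion}
y_n-e^{iE^n\zeta}=\frac{2i}s\,x_n^2\,S(\theta_n)+O(|x_n|^4).
\end{equation}
These estimates hold pointwise, with constants depending only on $b$ and $s$. Moreover, $\zeta$ is
strictly increasing.
\end{lemma}

\begin{proof}
By \eqref{eq:contract}, $|x_k|\le C|x_n|^2$ for all $k>n$. Hence, by \eqref{eq:P},
\[
E^nF-L_n=\sum_{k\ge n}bE^{n-k-1}\Log Q_k=\frac1s\,x_n^2P(y_n)+O(|x_n|^4).
\]
By \eqref{eq:real}, $x_n^2=|x_n|^2y_n$, while $\Im(y_nP(y_n))=S(\theta_n)$. Taking imaginary parts,
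\[
\theta_n-E^n\zeta=\frac2s\,|x_n|^2S(\theta_n)+O(|x_n|^4).
\]
This gives \eqref{eq:theta}. It also gives \eqref{eq:expansion}, because
$y_n-e^{iE^n\zeta}=y_n(1-e^{-i(\theta_n-E^n\zeta)})$. The function $\zeta$ is nondecreasing, and by
\eqref{eq:theta} and Lemma \ref{lem:zeros}(a) it is constant on no interval.
\end{proof}

\subsection{Gevrey estimates}

\begin{proposition}\label{prop:upper}
For every admissible family, $\zeta$ is of class $\cG^\kappa$ on $\cO$.
\end{proposition}

\begin{proof}
Let $D$ be as in \eqref{eq:small}, with center $\phi_0$ and radius $2r$. For
$\phi_1\in[\phi_0-r,\phi_0+r]$ and $0<\eta\le r$, let $D_n\subset D$ be the closed upper half-disc with
center $\phi_1$ and radius $r_n:=\eta s^{-n}$. Put $C_1:=4bC_0$, and fix $n_1\ge n_0$ so large that
\[
C_0e^{-cb^{n_1}}\le\frac12,\qquad 2sC_1\sum_{n\ge n_1}e^{-cb^n}\le\frac c2 .
\]
We claim that, if $\eta$ is small, then for all $n\ge n_1$ and all $\phi_1$
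\begin{equation}\label{eq:induct}
|y_n(\phi)|\ge\exp(-K_nE^n\Im\phi)\quad\text{on }D_n,\qquad\text{with }sK_n\eta\le c .
\end{equation}
Since $y_{n_1}$ is holomorphic near $\R$ and unimodular on it, the first inequality holds for $n=n_1$ and
all small $\eta$, with $K_{n_1}$ independent of $\eta$ and $\phi_1$. We fix such an $\eta$ with
$sK_{n_1}\eta\le c/2$.

Assume \eqref{eq:induct} for some $n$. As $E^nr_n=\eta b^n$, we have $|y_n|^{-s}\le e^{cb^n}$ on $D_n$. By
\eqref{eq:Qbounds} and \eqref{eq:small}, both $Q_n$ and $\widetilde Q_n/y_n^s$ are then within
$C_0e^{-cb^n}$ of $1$. So $y_{n+1}=y_n^Ee^{ig_n}$ on $D_n$, where
\[
g_n:=-ib\big(\Log(\widetilde Q_n/y_n^s)-\Log Q_n\big),\qquad |g_n|\le C_1e^{-cb^n}.
\]
On the diameter, $\widetilde Q_n/y_n^s=\overline{Q_n}$, and so $g_n=\theta_{n+1}-E\theta_n$ is real. By
reflection, $g_n$ is holomorphic in the full disc $|\phi-\phi_1|<r_n$, with the same bound. Since
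$r_{n+1}\le r_n/2$, Cauchy's estimate gives $|\Im g_n|\le2C_1e^{-cb^n}\Im\phi/r_n$ on $D_{n+1}$. Thus the
first inequality in \eqref{eq:induct} holds for $n+1$, with $K_{n+1}:=K_n+2C_1e^{-cb^n}/\eta$. The second
one follows from the choice of $n_1$ and $\eta$. This proves the claim.

Now $\zeta=E^{-n_1}\theta_{n_1}+\sum_{n\ge n_1}E^{-n-1}g_n$, and the first term is analytic. Using Cauchy's
estimates and $s=b^{\kappa-1}$, we get
\[
|g_n^{(k)}(\phi_1)|\le C_1\,k!\,\eta^{-k}\,(b^n)^{k(\kappa-1)}e^{-cb^n}\le C^{k+1}(k!)^\kappa ,
\]
uniformly in $n$ and $\phi_1$, because $\sup_{u>0}u^{k(\kappa-1)}e^{-cu}\le C^k(k!)^{\kappa-1}$. Summing over
$n$ ends the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:reg}]
For the family \eqref{def:ising}, the set $\cO$ is $2\pi$-periodic. Let $\cO_t$ be its image in the circle.
The first assertion follows from Lemma \ref{lem:zeros}, \eqref{eq:mu} and Proposition \ref{prop:upper}.

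For real $\phi$, the matrix $T_n/\sqrt{\det T_n}$ belongs to $SU(1,1)$, and its operator norm is
$\exp(\artanh|x_n|)$. The same formula holds for its $s^{\rm th}$ power. By submultiplicativity of the norm,
$|x_{n+1}|\le f(|x_n|)$. Since $f$ is increasing and $|x_0|=t$, we conclude that $x_n\to0$ on all of $\R$ if
$t<t_c$.
\end{proof}

\section{Proofs of Theorems \ref{th:nb} and \ref{th:iso}}
\label{sec-nonreg}

\subsection{Strategy of the proofs}
Both theorems rest on the following counterpart of Proposition \ref{prop:upper}.

\begin{proposition}\label{prop:key}
Let $T$ be admissible and $1\le\sigma<\kappa$. There is no open interval in $\cO$ on which $\zeta$ is of class
$\cG^\sigma$.
\end{proposition}

Here is the idea, when $\zeta$ is analytic. The left side of \eqref{eq:expansion} then extends to a bounded
holomorphic function above the real line, so at scale $E^{-n}$ it contains no negative frequencies. On the right
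side we have $x_n^2=|x_n|^2e^{i\theta_n}$, and $e^{i\theta}S(\theta)$ contains the frequency $2-s\le0$. The real
function $|x_n|^2$ has a symmetric spectrum, so it must be essentially constant at that scale. This is impossible,
because $x_n$ has zeros at distance $O(E^{-n})$ from every point. The argument is made precise in Section
\ref{subs-key}. We first record a consequence.

\begin{corollary}\label{cor:nb}
For an admissible family, $G$ has no holomorphic continuation to a neighborhood of any point of $\R$.
\end{corollary}

\begin{proof}
Such a neighborhood would contain an interval of $\cO$, by Lemma \ref{lem:zeros}. On it, $\zeta$ would differ
from $-2\Im G$ by a constant, and so would be analytic.
\end{proof}

For Theorem \ref{th:nb} we will apply these statements to the family \eqref{def:ising}. For Theorem \ref{th:iso} we
will apply them to its scaling limit at $t_c$, which we construct next.

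\subsection{The scaling family}
Since $f(t_c)=t_c$ and $\cR$ is homogeneous, there is $c_*>0$ such that
$T_*:=c_*\left(\begin{smallmatrix}1&t_c\\t_c&1\end{smallmatrix}\right)$ is a fixed point of $\cR$. Let
$\Sigma:=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$.

\begin{lemma}\label{lem:eigen}
The eigenvalues of the derivative of $\cR$ at $T_*$ are $E$, $f'(t_c)$ and $\lambda$, the last one with
eigenvector $\Sigma$. They satisfy $0<f'(t_c)<\lambda<E<\lambda^2$.
\end{lemma}

\begin{proof}
The map $\cR$ commutes with the exchange of $U$ and $W$. It preserves the plane $U=W$, where it is homogeneous of
degree $E$ and acts on $V/U$ as $f$. This gives the first two eigenvalues, and shows that $\Sigma$ is an eigenvector.

Put $\varrho:=t_c^{1/b}=(T_*^s)_{12}/(T_*^s)_{11}$. Adding $\eps c_*\Sigma$ to $T_*$ leaves the trace and the
determinant unchanged to first order. By \eqref{eq:CH}, it changes $(T_*^s)_{11}$ by $\eps c_*\alpha+O(\eps^2)$, where
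$\alpha=(T_*^s)_{12}/(c_*t_c)$. To first order the relative change is $\eps\varrho/t_c$, and it is multiplied by $b$
when we take the $b^{\rm th}$ power. So the third eigenvalue is $b\varrho/t_c=\lambda$.

Since $\varrho=\tanh(s\artanh t_c)$, we have $t_c<\varrho<st_c$, that is, $b<\lambda<E$. By \eqref{eq:logder},
$0<f'(t_c)<b$. Finally, $\lambda^2=b^2\varrho^{2-2b}$ and $s=\artanh\varrho/\artanh\varrho^b$, so the inequality
$\lambda^2>E$ is equivalent to $b\varrho^{-2b}\artanh\varrho^b>\varrho^{-2}\artanh\varrho$. This reads
\[
\sum_{k\ge0}\frac{b\,\varrho^{2bk-b}}{2k+1}>\sum_{j\ge0}\frac{\varrho^{2j-1}}{2j+1}.
\]
It holds because each of the $b$ terms on the right with $bk\le j<b(k+1)$ is smaller than $\varrho^{2bk-b}/(2k+1)$.
\end{proof}

Let $\gamma_0$ be $c_*$ times the family \eqref{def:ising} at $t=t_c$, and set
\[
\gamma_n(\phi):=\cR^n\big(\gamma_0(\phi/\lambda^n)\big).
\]
The convergence in the next lemma is the classical construction of a Poincar\'e function.

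\begin{lemma}\label{lem:scaling}
The sequence $\gamma_n$ converges locally uniformly in $\C$ to an admissible family $\gamma$, and
$\gamma(\lambda\phi)=\cR(\gamma(\phi))$.
\end{lemma}

\begin{proof}
Fix $\Lambda\in(E,\lambda^2)$. By Lemma \ref{lem:eigen}, there are a norm and a ball around $T_*$ on which $\cR$ is
$\Lambda$-Lipschitz. Moreover, $\gamma_0(\phi)=T_*-ic_*\phi\Sigma+O(\phi^2)$, so
$\|\gamma_1(\phi)-\gamma_0(\phi)\|\le C|\phi|^2$ near $0$. From $\gamma_{n+1}(\phi)=\cR(\gamma_n(\phi/\lambda))$ we
obtain, by induction,
\[
\|\gamma_{n+1}(\phi)-\gamma_n(\phi)\|\le C(\Lambda/\lambda^2)^n|\phi|^2
\]
on a small disc around $0$. The disc is chosen so small that these summable bounds keep all the $\gamma_n(\phi)$ in the
ball. Thus $\gamma_n$ converges near $0$. The identity $\gamma_{n+k}(\phi)=\cR^k(\gamma_n(\phi/\lambda^k))$ extends the
convergence to $\C$. The limit satisfies the functional equation, and
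\begin{equation}\label{eq:jet}
\gamma(\phi)=T_*-ic_*\phi\Sigma+O(\phi^2).
\end{equation}

Each $\gamma_n$ satisfies (A1)--(A3), by Lemma \ref{lem:ising}. Condition (A3) with $n=0$ passes to $\gamma$ by Hurwitz's
theorem, since the first entry of $\gamma$ is not identically zero. The functional equation then gives (A3) for all $n$.
The identities and reality conditions in (A1) and (A2) also pass to the limit. The inequalities hold for small $\phi$ on
$\R$ and on $i\R_+$, respectively, by \eqref{eq:jet}. They propagate to all such $\phi$, because they are preserved by $\cR$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:key}}\label{subs-key}
Suppose that $\zeta$ is of class $\cG^\sigma$ on an open interval in $\cO$. We may assume that $1<\sigma<\kappa$. By Lemma
\ref{lem:expansion}, the interval contains a point $\phi_0$ with $v:=\zeta'(\phi_0)>0$. Choose $I=[\phi_0-r,\phi_0+r]$ inside
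the interval, so short that $\zeta'\ge v/2$ on $I$ and that $I$ lies in a half-disc as in \eqref{eq:small}. Since
$b^\sigma<b^\kappa=E$, we can fix $B$ with
\begin{equation}\label{eq:B}
b<B<B^\sigma<E .
\end{equation}
Throughout the proof $n$ is large.

\medskip\noindent
\emph{Step 1: holomorphic approximation of the phase.}
We use two standard facts about $\cG^\sigma$ for $\sigma>1$ \cite[Chap.~1]{Rod}. It is an algebra containing cutoff
functions, and its compactly supported elements have Fourier transforms bounded by $C\exp(-c'|k|^{1/\sigma})$ for some $c'>0$.

Let $\chi\in\cG^\sigma$ be a real cutoff, supported in our interval and equal to $1$ near $I$. Choose $a>0$ such that
$|\widehat{\chi\zeta}(k)|\le Ce^{-3a|k|^{1/\sigma}}$, and put
\[
\zeta_n(\phi):=\frac1{2\pi}\int_{|k|\le B^{\sigma n}}\widehat{\chi\zeta}(k)\,e^{ik\phi}\,dk,\qquad
\ell_n:=aB^{(1-\sigma)n}.
\]
The function $\zeta_n$ is entire and real on $\R$. On $I$ we have $|\zeta_n-\zeta|\le Ce^{-2aB^n}$, and $\zeta_n'\to\zeta'$
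uniformly. For $|k|\le B^{\sigma n}$ we have $|k|\ell_n\le a|k|^{1/\sigma}$, so $\zeta_n''$ is bounded on the strip
$|\Im\phi|\le\ell_n$, uniformly in $n$. Since $\ell_n\to0$, it follows that $\Re\zeta_n'>0$ on the rectangle
\[
\Omega_n:=\{\phi:\ \Re\phi\in I,\ 0\le\Im\phi\le\ell_n\}.
\]
Hence $\Im\zeta_n\ge0$ there, and the holomorphic function
\[
\psi_n:=y_n-e^{iE^n\zeta_n}
\]
satisfies $|\psi_n|\le2$ on $\Omega_n$. By \eqref{eq:expansion},
\begin{equation}\label{eq:psi}
\psi_n=\frac{2i}s\,x_n^2\,S(\theta_n)+O(|x_n|^4)+O(e^{-aB^n})\quad\text{on }I .
\end{equation}

\medskip\noindent
\emph{Step 2: choice of the base point.}
Define
\[
w_n(\phi):=\exp\big(-B^n(\phi-\phi_0)^2+iB^{\sigma n}(\phi-\phi_0)\big),\qquad M_n:=\max_I|x_nw_n| ,
\]
and let $\phi_n\in I$ be a point where the maximum is attained. On $I$ we have $|w_n|\le1$, so $M_n\le1$. For each
$\eta\in(0,r)$, Lemma \ref{lem:basic}(b), applied to $[\phi_0-\eta,\phi_0+\eta]$, gives
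$M_n\ge\exp(-\eta^2B^n-C_\eta b^n)$. As $B>b$ and $\eta$ is arbitrary,
\begin{equation}\label{eq:Mn}
\log M_n=o(B^n).
\end{equation}
Since $M_n\le|w_n(\phi_n)|$, it follows that $\phi_n\to\phi_0$. Put $\eps_n:=x_n(\phi_n)$. Then $|\eps_n|\ge M_n>0$, and
$\eps_n\to0$ by \eqref{eq:small}.

On the top side of $\Omega_n$ we have $|w_n|\le\exp(-B^n(a-\ell_n^2))$, and on the vertical sides
$|w_n|\le\exp(-B^n(r^2-\ell_n^2))$. By \eqref{eq:Mn}, $|w_n|\le M_n$ on these three sides. On the bottom side,
\eqref{eq:psi} and \eqref{eq:Mn} give $|\psi_nw_n^2|\le CM_n^2$. Recall that $|x_n|\le1$ and $|\psi_n|\le2$ on $\Omega_n$.
The maximum principle now yields
\begin{equation}\label{eq:max}
|x_nw_n|\le M_n,\qquad|\psi_nw_n^2|\le CM_n^2\qquad\text{on }\Omega_n .
\end{equation}

\medskip\noindent
\emph{Step 3: blow-up.}
Substitute $\phi=\phi_n+\xi/(vE^n)$, and set
\[
X_n(\xi):=\frac{x_n(\phi)}{\eps_n},\qquad Y_n(\xi):=y_n(\phi),\qquad\Psi_n(\xi):=\frac{\psi_n(\phi)}{\eps_n^2}.
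\]
By \eqref{eq:B}, $E^n\ell_n\to\infty$. So, in the variable $\xi$, the rectangles $\Omega_n$ eventually contain any compact
subset of $\overline\HH$. On $\Omega_n$ we have $w_n'/w_n=O(B^{\sigma n})=o(E^n)$, whence $w_n(\phi)/w_n(\phi_n)\to1$ locally
uniformly in $\xi$. Since $M_n=|\eps_nw_n(\phi_n)|$, we deduce from \eqref{eq:max} that, on every compact subset of
$\overline\HH$,
\begin{equation}\label{eq:bounds}
|X_n|\le1+o(1),\qquad|\Psi_n|\le C+o(1),
\end{equation}
with $C$ independent of the compact set.

By Step 1, $E^n(\zeta_n(\phi)-\zeta_n(\phi_n))\to\xi$ locally uniformly. We pass to a subsequence along which
$e^{iE^n\zeta_n(\phi_n)}$ converges, say to $e^{i\xi_0}$ with $\xi_0\in\R$. As $\psi_n=\eps_n^2\Psi_n\to0$,
\begin{equation}\label{eq:Y}
Y_n(\xi)\to e^{i(\xi+\xi_0)}\quad\text{locally uniformly in }\overline\HH .
\end{equation}
By \eqref{eq:real} and the identity theorem, $x_n(\bar\phi)=\overline{x_n(\phi)/y_n(\phi)}$ for complex $\phi$. Thus
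$|X_n(\bar\xi)|=|X_n(\xi)/Y_n(\xi)|$. Together with \eqref{eq:bounds} and \eqref{eq:Y}, this shows that on each compact subset
of $\C$ the functions $X_n$ are eventually free of poles and uniformly bounded. By Montel's theorem, a further subsequence
converges locally uniformly to an entire function $X$. It satisfies
\begin{equation}\label{eq:X}
X(0)=1,\qquad|X(\xi)|\le1,\qquad|X(\bar\xi)|=e^{\Im\xi}|X(\xi)|\qquad(\xi\in\overline\HH).
\end{equation}

\medskip\noindent
\emph{Step 4: the limit has constant modulus on $\R$.}
Divide \eqref{eq:psi} by $\eps_n^2$. On compact sets of real $\xi$ the two error terms become $O(|\eps_n|^2)$ and
$O(e^{-aB^n}M_n^{-2})$, and both tend to $0$. Since $S$ is a trigonometric polynomial, \eqref{eq:Y} shows that
\[
\Psi_n(\xi)-\frac{2i}s\,X(\xi)^2S(\xi+\xi_0)\longrightarrow0
\]
locally uniformly on $\R$. These differences are holomorphic and locally uniformly bounded in $\overline\HH$. By the
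two-constants theorem, applied in large half-discs, they tend to $0$ in $\HH$ as well. Therefore, by \eqref{eq:bounds},
$X(\xi)^2S(\xi+\xi_0)$ is bounded in $\HH$.

The top term of $S$ is $\sin(s-1)\theta$, so $|S(\xi+\xi_0)|\ge\frac14e^{(s-1)\Im\xi}\ge\frac14e^{\Im\xi}$ when $\Im\xi$ is large.
Using also $|X|\le1$, we get $|X(\xi)|\le Ce^{-\Im\xi/2}$ on $\overline\HH$. In other words, the entire function
$e^{-i\xi/2}X(\xi)$ is bounded on $\overline\HH$. By \eqref{eq:X}, it has the same modulus at $\xi$ and at $\bar\xi$. Liouville's
theorem gives
\begin{equation}\label{eq:liouville}
X(\xi)=e^{i\xi/2}.
\end{equation}

\medskip\noindent
\emph{Step 5: the limit has a real zero.}
Consider the interval of values of $\phi$ corresponding to $0\le\xi\le5\pi E$. By \eqref{eq:theta} and the continuity of $\zeta'$,
the increment of $\theta_{n-1}$ over it tends to $5\pi$. By Lemma \ref{lem:zeros}(b), $X_n$ has a zero in $[0,5\pi E]$ for all large
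$n$. Hence so does $X$. This contradicts \eqref{eq:liouville} and proves Proposition \ref{prop:key}. \qed

\subsection{Final arguments}

\begin{proof}[Proof of Theorem \ref{th:nb}]
Suppose that $\mu_t$ has a density of class $\cG^\sigma$ on an open arc. The arc contains an interval of $\cO_t$. By \eqref{eq:mu},
$\zeta$ is of class $\cG^\sigma$ there, which contradicts Proposition \ref{prop:key}. The assertion about $p$ follows from Corollary
\ref{cor:nb}, because $p(h)=G(ih)$. A continuation of $m$ to a disc would give one of its primitive $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:iso}]
Let $G_\gamma$ be the function of Lemma \ref{lem:basic}(c) for the family $\gamma$, and set $\Phi(h):=G_\gamma(ih)$. Then $\Phi$ is
holomorphic for $\Re h>0$, real for $h>0$, and $\Phi(\lambda h)=E\Phi(h)$. By Corollary \ref{cor:nb}, it cannot be continued across any
point of the imaginary axis.

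We first identify $\Phi$ as the scaling limit of the pressure. For a symmetric matrix $T$ with positive entries, let
\[
g(T):=\lim_{k\to\infty}E^{-k}\log(\cR^kT)_{11}.
\]
The limit exists because the sequence is nondecreasing and bounded. The function $g$ is nondecreasing in each entry and satisfies
$g(uT)=g(T)+\log u$ for $u>0$. These two properties make it continuous. Also, $g(\cR T)=Eg(T)$ and $g(T_*)=0$. For $h\ge0$ the pressure
at $t_c$ is $p(h)=g(\gamma_0(ih))-\log c_*$. Hence, for $h>0$,
\[
E^n\big(p(h/\lambda^n)-p(0)\big)=g(\gamma_n(ih))\longrightarrow g(\gamma(ih))=\Phi(h).
\]
The functions on the left are convex and $\Phi$ is differentiable, so the derivatives converge too, locally uniformly on $(0,\infty)$.
Since $E/\lambda=\lambda^{1/\delta}$, this means that
\begin{equation}\label{eq:mconv}
\lambda^{n/\delta}\,m(h/\lambda^n)\longrightarrow\Phi'(h).
\end{equation}

Define $A(u):=e^{-u/\delta}\Phi'(e^u)$. It is holomorphic in the strip $|\Im u|<\pi/2$, real on $\R$, and periodic with period
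$\log\lambda$. Applying \eqref{eq:mconv} on $[1,\lambda]$ gives \eqref{eq:iso}. On $(0,\infty)$ the function $\Phi$ is convex and
nonnegative, because $p$ is convex and even on $\R$. It is not identically zero, since it has no continuation. By the scaling relation,
it tends to $0$ at $0$ and is positive at arbitrarily small points. Convexity then gives $\Phi'>0$, that is, $A>0$.

Holomorphy in the strip shows that the left side of \eqref{eq:harm} is at most the right side. If it were smaller, the Fourier series of
$A$ would converge in a wider strip. Then $\Phi'$, and with it $\Phi$, would continue across the point $h=i$, which is impossible. This
proves \eqref{eq:harm}, and so $A$ is not constant.

Finally, if $m$ were regularly varying at $0$, its index would be $1/\delta$ by \eqref{eq:iso}. Letting $h=e^u\lambda^{-n}\to0$ in the
ratio $m(e^{u'}h)/m(h)$, we would get $A(u+u')=A(u)$ for all real $u,u'$, a contradiction.
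\end{proof}

\end{document}
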